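\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Mh}{\widehat{M}_r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\algorithmicrequire}{\textbf{input}}
\renewcommand{\algorithmicensure}{\textbf{output}}

\begin{document}

\title{A Short Analysis of Leveraged Element Sampling,\\ without Row Bounds on the Iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
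\maketitle

\begin{abstract}
The LELA algorithm of Bhojanapalli, Jain and Sanghavi samples a few entries of a matrix $M$ and fits a rank-$r$ matrix to them by weighted alternating minimization. Their main theorem bounds its spectral error by $\|M-M_r\|+\eps\|M-M_r\|_F+\zeta$. We give a short proof of this theorem. The known proof maintains a bound on every row of every iterate. We show that no such bound is needed. By the inequality $y(s-y)\le s^2/4$, the rows that are too large pass on only about a quarter of the current squared error, so a single number contracts in expectation at each step. The only concentration result we use is the matrix Bernstein inequality, and the sample bound improves from $r^3$ to $r^2$.

As in the original proof, the iterations use independent samples and the output is subject to a check. The trimming step becomes optional; if it is kept, its threshold must be rescaled for $r>1$. Examples show that the theorem is false if the printed pseudo-code is followed literally on these points.
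\end{abstract}

\section{Introduction}\label{sec:intro}

A good low-rank approximation of a large matrix can be computed from a small, well chosen set of its entries. Bhojanapalli, Jain and Sanghavi~\cite{BJS} choose an entry according to its magnitude and the norms of its row and column, and then run weighted alternating least squares on the chosen entries. Their main result \cite[Theorem~3.1]{BJS} is a spectral norm guarantee for an arbitrary input matrix, from a number of samples nearly linear in the dimension.

The difficulty in the analysis is the following. Each update is a subsampled regression whose design matrix is the current iterate. The sampling probabilities are fixed in advance, so a row that has become large in the iterate may be sampled too rarely for concentration to hold. The proof in~\cite{BJS} is built to exclude such rows. It trims the first iterate and carries a bound on every row through the induction, together with a principal angle.

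We allow these rows to occur. In the optimality condition of the regression, a sampled row contributes its weight times $y(s-y)$, where $s$ is its residual and $y$ is the correction fitted to it. This is at most the weight times $s^2/4$, however large the row is. The weights have mean one, so a first moment controls all the large rows, and the factor $1/4$ makes the error contract.

\medskip
\noindent{\bf Our contributions} are as follows.
\begin{itemize}
\item {\bf A shorter proof:} The induction is one scalar recursion, $x_{s+1}\le x_s/3+\text{noise}$. The descent lemma behind it holds for \emph{every} iterate of small error, and its proof treats all ranks and rectangular shapes at once.
\item {\bf A slightly stronger theorem:} We need a factor $r$ fewer samples. When $M$ is close to rank $r$, we also recover $M_r$ in Frobenius norm.
\item {\bf A precise statement of the algorithm:} Read literally, the pseudo-code of~\cite{BJS} does not satisfy the theorem. Section~\ref{sec:lela} settles three points, two of them by conventions already adopted in the proof in~\cite{BJS}. Appendix~\ref{sec:examples}, which the proof does not use, gives a counterexample for each.
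\end{itemize}

\noindent{\bf Notation:} We write $A^i$ and $A_j$ for row $i$ and column $j$ of a matrix $A$, and $A_{\cH}$ for the submatrix formed by the rows in a set $\cH$. The spectral, Frobenius and entrywise $L_1$ norms are $\|A\|$, $\|A\|_F$ and $\|A\|_{1,1}$. The input is $M\in\R^{n\times d}$, with $n\ge\max\{d,2\}$ and singular values $\sigma_1\ge\sigma_2\ge\cdots$. Its rank-$r$ truncated SVD is $M_r=U^*\Sigma^*V^{*\top}$, and $\Delta=M-M_r$. We assume $\sigma_r>0$ and put $\kappa=\sigma_1/\sigma_r$. Logarithms are natural, and $\E[Y;G]$ means $\E[Y\mathbf 1_G]$.

\section{Related results}\label{sec:related}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Proof in \cite{BJS} (rank $r$) & {\bf This proof}\\ \hline
Carried through the induction & an angle and all row norms & one Frobenius error\\ \hline
Trimming & required & optional\\ \hline
Uses of matrix Bernstein & five & two\\ \hline
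Samples, in units of $n\kappa^2T^2\log(n)/(\gamma\eps^2)$ & $O(r^3)$ & $O(r^2)$\\ \hline
\end{tabular}
\caption{The two analyses of LELA, with $T$ iterations and failure probability $\gamma$.}
\label{table:1}
\end{table}

\noindent{\bf Leveraged element sampling:} The algorithm and the theorem are due to~\cite{BJS}. We also take from there the Bernstein estimate for the first sample, and the division into two cases by the size of $\|\Delta\|_F$. Wu, Bhojanapalli, Sanghavi and Dimakis~\cite{WBSD} analyze a one-pass version for matrix products along the same outline. We know of no other proof of the theorem. Table~\ref{table:1} compares the original argument with ours.

\medskip
\noindent{\bf Alternating minimization:} Jain, Netrapalli and Sanghavi~\cite{JNS} analyzed alternating minimization for matrix completion as a perturbed power method with incoherent iterates. Later work often controls large rows by changing the iteration. Hardt~\cite{Hardt} takes medians of updates and adds noise before orthonormalizing. Li, Liang and Risteski~\cite{LLR} clip the iterates. Luan and Pan~\cite{LP} resample using the leverage scores of the current iterate. Among other iterative methods, Kelner et al.~\cite{KLLST} drop bad rows and columns and repair them later, and Cai, Lu and You~\cite{CLY} use a leave-one-out analysis. We keep the plain weighted least squares update.

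\medskip
\noindent{\bf Least squares:} For the rows that are not too large we use the standard argument for sampled regression, which bounds the Gram matrix from below and the right-hand side in second moment~\cite{Sarlos,DMMS}. That a lower bound on the Gram matrix suffices is a theme of Mendelson~\cite{Mendelson}. Absorbing a linear term into a negative quadratic term is the idea behind the offset processes of Liang, Rakhlin and Sridharan~\cite{LRS}. What we have not seen elsewhere is its use on the large rows of an iterate, with the constant $1/4$ serving as the contraction factor.

\section{Low-rank Approximation from Sampled Entries}\label{sec:lela}

Algorithm~\ref{alg:1} is LELA with its sub-routine WAltMin written in line. We first go over the three points at which it departs from the pseudo-code printed in~\cite{BJS}.

\medskip
{\em Sampling:} The pseudo-code partitions one sample into $2T+1$ parts, while the proof assumes that the parts are drawn independently \cite[Appendices~B.2 and~B.3]{BJS}. We follow the proof. A \emph{batch} $\Omega$ contains each $(i,j)$ independently with probability $\hat q_{ij}=\min\{q_{ij},1\}$, where
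\begin{equation}\label{eq:prob}
q_{ij}=\frac{m}{2T+1}\left(\frac{\|M^i\|^2+\|M_j\|^2}{2(n+d)\|M\|_F^2}+\frac{|M_{ij}|}{2\|M\|_{1,1}}\right).
\end{equation}
Thus $2T+1$ batches contain at most $m$ samples in expectation. The matrix $R_\Omega(M)$ has entries $M_{ij}/\hat q_{ij}$ on $\Omega$ and zero elsewhere.

\medskip
{\em Trimming:} In~\cite{BJS}, row $i$ of the first iterate is erased if its norm reaches $4\|M^i\|/\|M\|_F$. For $r>1$ this can erase rows of $U^*$ itself. We multiply the threshold by $\kappa\sqrt r$, which changes nothing for $r=1$. The step may also be skipped.

\medskip
{\em Checking the output:} When $\|\Delta\|_F$ is large, the proof in~\cite{BJS} bounds only the initial estimate. A footnote in its Section~3.2 adds a validation check to keep the iterations from spoiling that estimate. Line~\ref{line:check} is an explicit check for this purpose, made once at the end. A check on the sampled error, closer to the footnote, works too; see the remark that ends Appendix~\ref{sec:proofs}.

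\begin{algorithm}[t]
\caption{LELA \cite{BJS}}
\label{alg:1}
\begin{algorithmic}[1]
\REQUIRE $M$, rank $r$, sample budget $m$, iteration count $T$, tolerance $\delta$
\STATE Draw independent batches $\Omega_0,\dots,\Omega_{2T}$ according to \eqref{eq:prob}
\STATE $M^{(0)}=U^{(0)}\Sigma^{(0)}V^{(0)\top}\gets$ rank-$r$ truncated SVD of $R_{\Omega_0}(M)$
\STATE $\Uh^{(0)}\gets U^{(0)}$; optionally, set to zero each row $i$ of norm at least $4\kappa\sqrt r\,\|M^i\|/\|M\|_F$
\FOR{$t=0$ to $T-1$}
\STATE $\Vh^{(t+1)}\gets\argmin_{V\in\R^{d\times r}}\sum_{(i,j)\in\Omega_{2t+1}}(M-\Uh^{(t)}V^\top)_{ij}^2/\hat q_{ij}$ \label{line:V}
\STATE $\Uh^{(t+1)}\gets\argmin_{U\in\R^{n\times r}}\sum_{(i,j)\in\Omega_{2t+2}}(M-U\Vh^{(t+1)\top})_{ij}^2/\hat q_{ij}$
\ENDFOR
\STATE $X\gets\Uh^{(T)}\Vh^{(T)\top}$
\STATE $\Mh\gets X$ if $\|X-M^{(0)}\|\le2\delta\|M\|_F$, and $\Mh\gets M^{(0)}$ otherwise \label{line:check}
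\ENSURE $\Mh$
\end{algorithmic}
\end{algorithm}

\medskip
If a least squares problem has several solutions, we take the one of minimum norm. We can now state the guarantee.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $M\in\R^{n\times d}$, let $\eps,\gamma\in(0,1]$ and $0<\zeta<\|M\|$, and run Algorithm~\ref{alg:1}, with or without trimming, with
\[
T=\left\lceil\log\frac{\|M\|}{\zeta}\right\rceil,\qquad
\delta=\frac{\eps}{800\,\kappa\sqrt r},\qquad
m\ge\frac{C}{\gamma}\,\frac{nr^2}{\eps^2}\,\kappa^2\,T^2\log n .
\]
Then, with probability greater than $1-\gamma$,
\begin{equation}\label{eq:main}
\|M-\Mh\|\le\|M-M_r\|+\eps\|M-M_r\|_F+\zeta .
\end{equation}
If $\|M-M_r\|_F\le\sigma_r/100$, then on the same event $\Mh$ is the last iterate $X$, and
\[\|M_r-X\|_F\le\eps\|M-M_r\|_F+\zeta.\]
\end{theorem}

Theorem~3.1 of~\cite{BJS} asserts \eqref{eq:main} with $r^3$ in place of $r^2$. The iterations are analyzed there when $\|\Delta\|_F\le\|M_r\|_F/(576\kappa r^{1.5})$. This implies $\|\Delta\|_F\le\sigma_r/100$, so in all of that range our bound holds without the check.

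\subsection{Computation complexity}

The three points above do not add to the cost of the method. An entry lies in some batch with probability at most $\min\{(2T+1)q_{ij},1\}$, which is its sampling probability in~\cite{BJS}. The batches can therefore be simulated from the single sample drawn there, by thinning it and letting an entry join several batches, much as in~\cite{Hardt}. The matrix $X-M^{(0)}$ is given as a product of two factors with $2r$ columns, so the check needs two QR factorizations and one small SVD, or $O(nr^2)$ operations.

\subsection{Proof Overview}\label{sec:overview}

By scaling we may assume $\|M\|_F=1$, here and in Appendix~\ref{sec:proofs}. Put
\[
\sigma=\sigma_r,\qquad \tau=\|\Delta\|_F,\qquad k=\frac{m}{4n(2T+1)},\qquad \eta=\frac{10^4}{k\sigma^2}.
\]
We measure a left factor $U\in\R^{n\times r}$ or a right factor $V\in\R^{d\times r}$ by how well it can fit $M_r$:
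\[
\err(U)=\min_Y\|M_r-UY^\top\|_F,\qquad \err(V)=\min_Y\|M_r-YV^\top\|_F .
\]
These numbers depend only on the column spaces. The proof rests on two lemmas, stated for the parameters of Theorem~\ref{thm:main}.

\begin{lemma}[Initialization]\label{lem:init}
The event $G_0=\{\|R_{\Omega_0}(M)-M\|\le\delta\}$ fails with probability at most $2n\exp(-k\delta^2/3)$. If $\tau\le\sigma/100$, then $\rho_0=2\err(U^{(0)})$ satisfies $\E[\rho_0^2;G_0]\le32r/k$, and on $G_0$,
\[
\err(\Uh^{(0)})\le\rho_0\qquad\text{and}\qquad\|M^{(0)}-M_r\|\le\delta+\rho_0 .
\]
\end{lemma}

\begin{lemma}[Descent]\label{lem:descent}
Suppose $\tau\le\sigma/100$ and $\eta\le10^{-3}$. Fix any $\Uh\in\R^{n\times r}$ with $\rho=\err(\Uh)\le\sigma/100$, and compute $\Vh$ from $\Uh$ and a fresh batch as in line~\ref{line:V}. There is an event $G$, failing with probability at most $2n^2\exp(-1/(2000\eta))$, such that
\[
\E\big[\err(\Vh)^2;G\big]\le\tfrac13\rho^2+6\eta\tau^2
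\qquad\text{and}\qquad
\E\big[\|\Uh\Vh^\top-M_r\|_F^2;G\big]\le2\rho^2+6\eta\tau^2 .
\]
The same holds with the roles of the two factors exchanged.
\end{lemma}

If $\tau>\sigma/100$, then $M^{(0)}$ is already accurate enough, and the output stays close to it. Otherwise we iterate Lemma~\ref{lem:descent} and finish with Markov's inequality. That lemma assumes nothing about the rows of $\Uh$, so there is no second invariant to maintain. The complete proofs follow.

\appendix

\section{Concentration Inequality}

We use the rectangular matrix Bernstein inequality \cite[Theorem~1.6]{Tropp}, in the case where one number bounds both the summands and the variance.

\begin{lemma}[Matrix Bernstein]\label{lem:bernstein}
Let $Y_l$ be finitely many independent, mean zero random matrices of the same size, with at most $n$ rows and at most $n$ columns. Suppose that $\|Y_l\|\le v$ almost surely, $\|\sum_l\E Y_lY_l^\top\|\le v$ and $\|\sum_l\E Y_l^\top Y_l\|\le v$. Then for $0<t\le1$,
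\[
\PP\Big[\big\|\textstyle\sum_lY_l\big\|\ge t\Big]\le2n\exp\Big(\dfrac{-t^2/2}{v+vt/3}\Big)\le2n\exp\Big(-\dfrac{t^2}{3v}\Big).
\]
\end{lemma}

\section{Proofs of Section~\ref{sec:lela}}\label{sec:proofs}

We begin with the facts about sampling that we need. For a batch $\Omega$, let $\xi_{ij}=1/\hat q_{ij}$ if $(i,j)\in\Omega$, and $\xi_{ij}=0$ otherwise. Since $d\le n$ and $\|M\|_{1,1}\le\sqrt{nd}\le n$,
\begin{equation}\label{eq:xi}
q_{ij}\ge k\big(\|M^i\|^2+\|M_j\|^2+|M_{ij}|\big),\qquad
\E\xi_{ij}=1,\qquad |\xi_{ij}-1|\le\frac1{q_{ij}},\qquad \Var\xi_{ij}\le\frac1{q_{ij}} .
\end{equation}
This includes the case $q_{ij}\ge1$, where $\xi_{ij}=1$. A pair with $q_{ij}=0$ lies in a zero row and a zero column of $M$. Such pairs contribute zero to all the random sums below and are omitted. Because \eqref{eq:xi} is symmetric in rows and columns, every argument also applies to $M^\top$.

Next, $1=\|M\|_F\le\kappa\sqrt r\,\sigma+\tau$. With the definition of $\delta$, this gives
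\begin{align}
4\delta&\le\eps\tau &&\text{if }\tau>\sigma/100,\label{eq:large}\\
1\le2\kappa\sqrt r\,\sigma\quad\text{and}\quad\delta&\le\eps\sigma/400 &&\text{if }\tau\le\sigma/100.\label{eq:small}
\end{align}
Also $M_r\Delta^\top=0$, so each row of $M_r$ or of $\Delta$ is no longer than the corresponding row of $M$. The last preliminary says, in part (c), that the large rows of an accurate iterate have little total mass.

\begin{lemma}\label{lem:geom}
Let $U\in\R^{n\times r}$ have orthonormal columns, and let $\rho=\err(U)$. Then:
\begin{itemize}
\item[(a)] $\|(I-UU^\top)U^*\|_F\le\rho/\sigma$.
\item[(b)] $\|U^\top\Delta\|_F\le\rho\tau/\sigma$.
\item[(c)] If $\|U^i\|\ge2\|M^i\|/\sigma$ for all $i\in\cH$, then $\|U_{\cH}\|_F\le2\rho/\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\rho=\|(I-UU^\top)U^*\Sigma^*\|_F$. Let $W=U-U^*U^{*\top}U$. Then
\[\|W\|_F^2=r-\|U^\top U^*\|_F^2=\|(I-UU^\top)U^*\|_F^2\le\rho^2/\sigma^2,\]
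and (b) follows from $U^\top\Delta=W^\top\Delta$. Since $U^*=MV^*(\Sigma^*)^{-1}$, row $i$ of $U^*U^{*\top}U$ has norm at most $\|M^i\|/\sigma$. For $i\in\cH$ this is at most $\|U^i\|/2$, so $\|U^i\|\le2\|W^i\|$. This gives (c).
\end{proof}

\subsection{Initialization}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Let $R=R_{\Omega_0}(M)$ and $N=R-M=\sum_{ij}(\xi_{ij}-1)M_{ij}\e_i\e_j^\top$. By \eqref{eq:xi}, each summand has norm at most $1/k$. The matrix $\E NN^\top$ is diagonal, with $i$th entry at most $\sum_jM_{ij}^2/q_{ij}\le1/k$. Likewise $\E N^\top N\preceq I/k$. Lemma~\ref{lem:bernstein} gives the probability bound, and we also obtain
\begin{equation}\label{eq:second}
\E\|NV^*\|_F^2\le r/k,\qquad\E\|N^\top U^*\|_F^2\le r/k .
\end{equation}

Now let $\tau\le\sigma/100$ and assume $G_0$. We use the argument of Wedin~\cite{Wedin}. Let $P$ and $P'$ be the orthogonal projections onto the column spaces of $U^{(0)}$ and $V^{(0)}$. Then $(I-P)R=(R-M^{(0)})(I-P')$. By optimality of the truncated SVD and \eqref{eq:small}, $\|R-M^{(0)}\|\le\|R-M_r\|\le\tau+\delta\le\sigma/2$. Lemma~\ref{lem:geom}(a), applied to $M^\top$, now gives
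\[
\err(U^{(0)})=\|(I-P)(R-N)V^*\|_F\le\tfrac\sigma2\|(I-P')V^*\|_F+\|NV^*\|_F\le\tfrac12\err(V^{(0)})+\|NV^*\|_F .
\]
Symmetrically, $\err(V^{(0)})\le\frac12\err(U^{(0)})+\|N^\top U^*\|_F$. Hence $\rho_0\le4\max\{\|NV^*\|_F,\|N^\top U^*\|_F\}$, and \eqref{eq:second} yields $\E[\rho_0^2;G_0]\le32r/k$. Furthermore,
\[M^{(0)}-M_r=PN+P\Delta-(I-P)M_r.\]
The three terms have norms at most $\delta$, $\rho_0/2$ and $\rho_0/2$, the second by Lemma~\ref{lem:geom}(b).

Without trimming, the proof is complete. If a set $\cH$ of rows is trimmed, then \eqref{eq:small} shows that $\|(U^{(0)})^i\|\ge2\|M^i\|/\sigma$ on $\cH$. Lemma~\ref{lem:geom}(c) gives $\|M_{\cH}\|_F\le\frac\sigma2\|U^{(0)}_{\cH}\|_F\le\rho_0/2$. The matrix $M_r-\Uh^{(0)}U^{(0)\top}M_r$ agrees with $M_r$ on the rows in $\cH$ and with $(I-P)M_r$ on the others. Therefore $\err(\Uh^{(0)})\le\rho_0$.
\end{proof}

\subsection{Analysis of the weighted updates}

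\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Since $\rho<\sigma$, the matrix $\Uh$ has rank $r$. Replace it by an orthonormal basis $U$ of its column space, and make the inverse change of basis in $\Vh$. Then $\Vh$ is still a minimizer, and neither $\err(\Vh)$ nor the product of the two factors changes. Put
\[
F=(I-UU^\top)M_r,\qquad S=F+\Delta,\qquad Z=\Vh^\top-U^\top M_r .
\]
Then $M-U\Vh^\top=S-UZ$, $\|F\|_F=\rho$ and $\|S\|_F^2=\rho^2+\tau^2$. The main task is to bound $Z$.

\medskip
\noindent{\bf Heavy and light rows:} Let $u_i\in\R^r$ be row $i$ of $U$. Let $\cH$ be the set of $i$ with $\|u_i\|>100\|M^i\|/\sigma$, and let $\cL$ be its complement. For $i\in\cL$, \eqref{eq:xi} gives $\|u_i\|^2/q_{ij}\le\eta$. For the heavy rows, Lemma~\ref{lem:geom}(c) gives
\[
\|U_{\cH}\|_F\le2\rho/\sigma\le0.02,\qquad
\|\Delta_{\cH}\|_F\le\|M_{\cH}\|_F\le\tfrac{\sigma}{100}\|U_{\cH}\|_F\le0.02\rho .
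\]
Since $U^\top S=U^\top\Delta$, these bounds and Lemma~\ref{lem:geom}(b) imply
\begin{equation}\label{eq:S}
\|S_{\cH}\|_F\le1.02\rho,\qquad
\|U_{\cL}^\top S_{\cL}\|_F=\|U^\top\Delta-U_{\cH}^\top S_{\cH}\|_F\le0.04\rho .
\end{equation}

\noindent{\bf The event $G$:} Let $B_j=\sum_{i\in\cL}\xi_{ij}u_iu_i^\top$, and let $G$ be the event that $B_j\succeq0.95I$ for all $j$. We have $\E B_j=I-U_{\cH}^\top U_{\cH}\succeq0.99I$. The centered summands have norm at most $\eta$, and their total variance is $\sum_{i\in\cL}\Var(\xi_{ij})\|u_i\|^2u_iu_i^\top\preceq\eta I$. Lemma~\ref{lem:bernstein} with $t=0.04$, and a union bound over $j$, give the stated failure probability.

\medskip
\noindent{\bf Bounding $Z$:} The column $Z_j$ minimizes $\sum_i\xi_{ij}(S_{ij}-\ip{u_i}{z})^2$ over $z\in\R^r$. Write $y_i=\ip{u_i}{Z_j}$. The derivative in the direction $Z_j$ vanishes at the minimizer, so
\[\sum_i\xi_{ij}\,y_i(S_{ij}-y_i)=0.\]
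On the heavy rows we use $y_i(S_{ij}-y_i)\le S_{ij}^2/4$. With $g_j=\sum_{i\in\cL}\xi_{ij}S_{ij}u_i$, this gives the key inequality
\begin{equation}\label{eq:key}
Z_j^\top B_jZ_j\le\ip{Z_j}{g_j}+\frac14\sum_{i\in\cH}\xi_{ij}S_{ij}^2 .
\end{equation}
On $G$ the left side is at least $0.95\|Z_j\|^2$. Also $\ip{Z_j}{g_j}\le0.05\|Z_j\|^2+5\|g_j\|^2$. Summing over $j$,
\[
0.9\,\|Z\|_F^2\,\mathbf 1_G\le5\sum_j\|g_j\|^2+\frac14\sum_j\sum_{i\in\cH}\xi_{ij}S_{ij}^2 .
\]
The double sum has expectation $\|S_{\cH}\|_F^2$. By independence,
\[
\sum_j\E\|g_j\|^2=\|U_{\cL}^\top S_{\cL}\|_F^2+\sum_j\sum_{i\in\cL}\Var(\xi_{ij})\|u_i\|^2S_{ij}^2
\le\|U_{\cL}^\top S_{\cL}\|_F^2+\eta(\rho^2+\tau^2).
\]
Inserting \eqref{eq:S} and using $\eta\le10^{-3}$, we get
\begin{equation}\label{eq:Z}
\E\big[\|Z\|_F^2;G\big]\le\frac{(0.008+0.005+0.2601)\rho^2+5\eta\tau^2}{0.9}\le0.31\rho^2+5.6\eta\tau^2 .
\end{equation}

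\noindent{\bf Bounding the new errors:} We have $\|U\Vh^\top-M_r\|_F^2=\|UZ-F\|_F^2=\|Z\|_F^2+\rho^2$, so \eqref{eq:Z} gives the second claim. For the first, let $Q$ project onto the orthogonal complement of the column space of $\Vh$. Then $\err(\Vh)=\|M_rQ\|_F$ and $U^\top M_rQ=-ZQ$. By Pythagoras and Lemma~\ref{lem:geom}(a),
\[
\err(\Vh)^2=\|ZQ\|_F^2+\|(I-UU^\top)U^*U^{*\top}M_rQ\|_F^2\le\|Z\|_F^2+10^{-4}\err(\Vh)^2 .
\]
Thus $\err(\Vh)^2\le1.01\|Z\|_F^2$, and \eqref{eq:Z} gives the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumption on $m$ implies
\begin{equation}\label{eq:k}
k\delta^2\ge\frac{C'\,rT\log n}{\gamma},\qquad\text{where } C'=\frac{C}{12\cdot800^2}.
\end{equation}
We take $C'$ to be a sufficiently large absolute constant.

\medskip
\noindent{\bf Case $\tau>\sigma/100$:} By Lemma~\ref{lem:init} and \eqref{eq:k}, $G_0$ has probability greater than $1-\gamma$. On $G_0$, with $R=R_{\Omega_0}(M)$,
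\[\|M-M^{(0)}\|\le\delta+\|R-M^{(0)}\|\le\delta+\|R-M_r\|\le\|\Delta\|+2\delta.\]
The output is within $2\delta$ of $M^{(0)}$, so \eqref{eq:large} gives \eqref{eq:main}.

\medskip
\noindent{\bf Case $\tau\le\sigma/100$:} Here $\eta\tau^2\le1/k$. By \eqref{eq:small} and \eqref{eq:k}, also $\eta\le1/(k\delta^2)\le10^{-3}$. Take $\rho_0$ from Lemma~\ref{lem:init}, and let $\rho_1,\dots,\rho_{2T}$ be the errors of $\Vh^{(1)},\Uh^{(1)},\dots,\Vh^{(T)},\Uh^{(T)}$. Define
\[
A_0=G_0,\qquad A_{s+1}=A_s\cap\{\rho_s\le\delta/2\}\cap G_{s+1},
\]
where $G_{s+1}$ is the event of Lemma~\ref{lem:descent} for the update that uses $\Omega_{s+1}$. The event $A_s\cap\{\rho_s\le\delta/2\}$ is determined by $\Omega_0,\dots,\Omega_s$. On it the current factor has error at most $\rho_s\le\sigma/100$, so the lemma applies conditionally on these batches. Hence $x_s=\E[\rho_s^2;A_s]$ satisfies $x_{s+1}\le x_s/3+6\eta\tau^2$, and
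\[
x_s\le3^{-s}\,\frac{32r}{k}+9\eta\tau^2\le\frac{41r}{k}.
\]
By Markov's inequality, $\PP[A_s\cap\{\rho_s>\delta/2\}]\le164r/(k\delta^2)$. Therefore
\[
\PP[A_{2T}^c]\le\frac{328\,rT}{k\delta^2}+2n\exp\Big(-\frac{k\delta^2}{3}\Big)+4Tn^2\exp\Big(-\frac{k\delta^2}{2000}\Big)
\le\frac{328\gamma}{C'\log2}+6Tn^{2-C'T/(2000\gamma)}<\frac\gamma2 .
\]
The second claim of Lemma~\ref{lem:descent}, applied to the last update, and \eqref{eq:k} give
\[
\E\big[\|X-M_r\|_F^2;A_{2T}\big]\le2x_{2T-1}+6\eta\tau^2\le\frac{192r}{k}\,9^{-T}+\frac{24\cdot10^4}{k}\,\frac{\tau^2}{\sigma^2}
\le\frac\gamma2\,\delta^2\Big(3^{-T}+\frac\tau\sigma\Big)^2 .
\]
By Markov's inequality again, with probability greater than $1-\gamma$ the event $A_{2T}$ holds and
\[
\|X-M_r\|_F\le\delta\big(3^{-T}+\tau/\sigma\big)\le\min\{\delta/2,\ \zeta+\eps\tau\}.
\]
The last step uses $T\ge1$, $3^{-T}\le\zeta/\|M\|$ and $\delta\le\eps\sigma\le\|M\|$. On this event Lemma~\ref{lem:init} gives $\|X-M^{(0)}\|\le\delta/2+\delta+\rho_0\le2\delta$, so $\Mh=X$. Finally, \eqref{eq:main} follows from $\|M-X\|\le\|\Delta\|+\|X-M_r\|_F$.
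\end{proof}

\noindent{\bf Remark:} In line~\ref{line:check} one may instead reject $X$ when the sampled error has grown, that is, when $\|R-X\|>\|R-M^{(0)}\|+2\delta$. On $G_0$ the output then has error at most $\|\Delta\|+4\delta$, which settles the first case. A rejection on $G_0$ implies $\|M-M^{(0)}\|<\|M-X\|$, so \eqref{eq:main} holds in the second case too.

\section{Examples for Section~\ref{sec:lela}}\label{sec:examples}

These examples show why the three points of Section~\ref{sec:lela} have to be settled before any proof is possible.

\medskip
\noindent{\bf A partition in place of independent batches:} Take $M=\e_1\e_1^\top$ and $r=1$. In a random partition into $2T+1$ parts, the entry $(1,1)$ misses the last part with probability at least $2/3$. The last update then sees only zeros, and its minimum norm solution gives $X=0$. The error is $1$, while \eqref{eq:main} promises $\zeta<1$.

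\medskip
\noindent{\bf The printed trimming threshold:} Take $M=\operatorname{diag}(4,1)$, $r=2$ and $\zeta<1$. Every entry is sampled, so $U^{(0)}=I$ up to signs. The printed threshold for the second row is $4/\sqrt{17}<1$, so that row is erased. The iterates then have rank one and error at least $1$, while \eqref{eq:main} promises $\zeta$.

\medskip
\noindent{\bf No check on the output:} Take $r=\eps=1$, $\gamma=1/100$ and $\zeta=\|M\|/2$, so that $T=1$. Let $\ell$ be large and even, $n=\ell+1$, $d=\ell/2+2$, and $m=C_1n\log n$ for any fixed $C_1>0$. Put $\lambda^2=3(n+d)\ell/(5m)=\Theta(\ell/\log\ell)$ and $u=\ell^{-1/2}(1,\dots,1)^\top\in\R^\ell$. Let $D$ have the columns $\e_{2j}-\e_{2j-1}\in\R^\ell$ for $1\le j\le\ell/2$, and set
\[
M=\begin{pmatrix}2\lambda u&D&\e_1/\ell\\0&0&\lambda\end{pmatrix}.
\]
As $\ell\to\infty$, both $\|M\|_F^2$ and $\|M\|_{1,1}$ are $(1+o(1))\ell$. Hence every nonzero entry other than $(1,d)$ lies in every batch, $q_{1d}\to1/10$, and $q_{n1}\to1/2$. With probability tending to $0.045>\gamma$ we have $(1,d)\notin\Omega_0$, $(1,d)\in\Omega_1$ and $(n,1)\notin\Omega_2$.

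On this event $R_{\Omega_0}(M)$ has orthogonal columns, so $U^{(0)}=(u^\top,0)^\top$ up to sign, and trimming leaves it unchanged. The first update gives $\Vh^{(1)}=(2\lambda,0,\dots,0,v)^\top$ with $0<v\le\ell^{-1/2}$. The last entry of $\Uh^{(1)}$ is then $\lambda/v$. Thus $X_{n1}\ge2\lambda^2\sqrt\ell$ although $M_{n1}=0$. The right side of \eqref{eq:main} is $O(\sqrt\ell)$, so the unchecked iterate $X$ violates the bound.

\end{document}
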